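\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Lc}{L^\infty_{\mathrm{comp}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\sd}{\sigma_{\mathrm{d}}}
\newcommand{\spp}{\sigma_{\mathrm{p}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
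\DeclareMathOperator{\spr}{spr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Virtual levels in Banach spaces without a priori regularization.\\
Applications to Schr\"odinger operators with local potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary closed operator in a Banach space we prove that three properties of a point of the spectrum are equivalent, multiplicities included:
{\it (1)} there are approximate virtual states;
{\it (2)} the sandwiched resolvent is unbounded;
{\it (3)} small perturbations produce eigenvalues.
Moreover, either the virtual states can be taken exact, or a generic compact perturbation produces infinitely many eigenvalues accumulating at the point. This removes the finite rank and closability hypotheses from the theory of Boussa\"{\i}d and Comech. We show by examples that ``approximate'' and ``unbounded'' cannot in general be replaced by ``exact'' and ``divergent''.

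For Schr\"odinger operators with bounded complex potentials we prove an exact converse of the Birman--Schwinger principle, so that the perturbation in {\it (3)} can be taken to be a potential. In two dimensions we find the optimal weights at the threshold.
\end{abstract}

\section{Introduction}

A virtual level, a notion that goes back to Wigner's work on neutron--proton scattering \cite{Wi}, is an energy at which a bound state is about to appear. The model case is the point $0$ for $-\partial_x^2$ in $L^2(\R)$. Constants solve the equation, the kernel of the resolvent blows up, and every shallow well binds \cite{Si76}. For $-\Delta$ in $L^2(\R^3)$ all three effects are absent. This suggests comparing the following properties of an operator $A$ at a point $z_0$ of its spectrum:

\smallskip
\noindent{\it (P1) There is a virtual state, that is, an outgoing solution to $(A-z_0)\Psi=0$;}

\noindent{\it (P2) The limiting absorption principle (LAP) fails at $z_0$;}

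\noindent{\it (P3) Arbitrarily small perturbations pull eigenvalues out of $z_0$.}
\smallskip

For rapidly decaying real potentials the comparison rests on resolvent expansions \cite{JK,JN}. A general theory is due to Boussa\"{\i}d and Comech \cite{BC}. They take a closed operator $A$ in a Banach space $\bX$ and regard its resolvent as a map $\bE\to\bF$, where $\bE\hookrightarrow\bX\hookrightarrow\bF$. They prove that {\it (P1) -- (P3)} are equivalent \cite[Theorems 2.5, 2.13, 2.16]{BC} under two hypotheses: $A$ is closable in $\bF$, and some finite rank (or relatively compact) perturbation of $A$ is already known to satisfy the LAP. The later works \cite{BC2,CP} use the same framework. We answer four questions which it leaves open.

\smallskip
\noindent$\bullet$ \emph{What is true without these hypotheses?}
By Theorem~\ref{t-main}, approximate virtual states, growth of the resolvent, and bifurcation of eigenvalues are always equivalent, with equal multiplicities. The approximate states converge to exact ones, unless a generic perturbation has infinitely many eigenvalues accumulating at $z_0$. Theorem~\ref{t-crit} says exactly when the finite rank hypothesis of \cite{BC} holds.

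\smallskip
\noindent$\bullet$ \emph{Is the literal equivalence true?}
It is not. The resolvent may be bounded and have no limit (Example~\ref{e-osc}), although only at a null set of points (Theorem~\ref{t-ae}). For Schr\"odinger operators with bounded potentials, unboundedness of the cut-off resolvent implies the existence of an exact virtual state if $d=1$, but not if $d\ge2$ (Theorem~\ref{t-states}).

\smallskip
\noindent$\bullet$ \emph{Can the eigenvalue be produced by a potential?}
The perturbations constructed in \cite[Theorem 2.16]{BC} are nonlocal. For $H=-\Delta+V$ with any bounded complex $V$, we show that the least size of $W/w^2$ needed to make $z$ an eigenvalue of $H+W$ is exactly $\norm{w(H-z)^{-1}w}^{-1}$ (Theorem~\ref{t-bs}). Hence {\it (P2)} is equivalent to the local form of {\it (P3)}.

\smallskip
\noindent$\bullet$ \emph{Which weights are admissible in two dimensions?}
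The estimates in \cite[Theorem 4.1]{BC} use the weights $|x|^{-1}\ln^{-\nu}|x|$ and $|x|^{-1}\ln^{-\nu'}|x|$ with $\nu,\nu'>1/2$ and $\nu+\nu'>2$. Theorem~\ref{t-2d} gives a necessary and sufficient condition on a pair of weights of size $O(|x|^{-1})$. It includes the endpoint $\nu+\nu'=2$.

\smallskip
Let us indicate the sources of the ideas. The link between the norm of a sandwiched resolvent and the size of a perturbation that creates spectrum is the basic fact about spectral value sets \cite{GHP}. The case $k=1$ of Theorem~\ref{t-main}~(1) is essentially that fact. In the selfadjoint setting, Azamov \cite{Az} studies points where no perturbation restores the LAP and gives sufficient conditions for this in terms of singular values. Our use of Baire category is in the spirit of \cite{Si95}.

The closest predecessor of Theorem~\ref{t-bs} is due to B\"ogli and Cuenin \cite[Section 2]{BoCu}. For real selfadjoint $H$, they construct a potential whose size is governed by $\Im(H-z)^{-1}$. They do so to bypass the possible gap between the norm and the spectral radius of the Birman--Schwinger operator. We close this gap by means of Takagi's antilinear eigenvalue problem, which was applied to resolvent norms in \cite{GPP}; the matrix analogue is known in control theory \cite{YK}. As a consequence, the accumulation of eigenvalues exhibited in \cite{Bo} and \cite[Theorem 5]{BoCu} turns out to be generic, and we find the exact rate of decay at which it sets in (Corollary~\ref{c-gen}).

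\subsection{Notations}

Banach spaces are complex, and $\bF^*$ is the space of bounded linear functionals on $\bF$. We write $\sB(\bE,\bF)$ for the bounded operators and $\phi\otimes\eta$ for the map $u\mapsto\eta(u)\phi$. The point spectrum, the discrete spectrum, and the spectral radius are denoted by $\spp$, $\sd$, and $\spr$. The approximation numbers of $T$ are
\[
a_k(T)=\inf\{\norm{T-S}:\ \rank S<k\},\qquad k\in\N,
\]
so that $a_1(T)=\norm{T}$. A set is \emph{residual} if it contains a dense $G_\delta$. We denote by $\Lc$ the bounded functions with compact support and by $L^\infty_0$ their closure in $L^\infty$. Finally, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\C_+=\{\Im z>0\}$.

\section{Virtual levels of arbitrary closed operators}

\subsection{General theory}

Throughout this section, $A$ is a closed operator in $\bX$, and $\{0\}\ne\bE\hookrightarrow\bX\hookrightarrow\bF$ are continuous embeddings of Banach spaces, which we omit from the notation. We fix
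\[
\Omega\subset\C\setminus\sigma(A),\qquad z_0\in\overline\Omega\setminus\Omega,\qquad
\Omega_\delta=\{z\in\Omega:\ |z-z_0|<\delta\}.
\]
Limits $z\to z_0$ and $z_j\to z_0$ are taken within $\Omega$. For $B\in\sB(\bF,\bE)$, we regard $R(z)=(A-z)^{-1}$ and $R_B(z)=(A+B-z)^{-1}$ as elements of $\sB(\bE,\bF)$.

We will use the standard resolvent identities. Let $D=B'-B$ and $z\notin\sigma(A+B)$. Recall that $I+ST$ is invertible if and only if $I+TS$ is. Hence $z\notin\sigma(A+B')$ if and only if $I+DR_B(z)$ is invertible in $\bE$, and then
\begin{gather}
R_{B'}=R_B(I+DR_B)^{-1}=R_B-R_BDR_{B'}=R_B-R_{B'}DR_B,\label{id1}\\
R_{B'}=R_B-R_BDR_B+R_BDR_{B'}DR_B.\label{id2}
\end{gather}
If $D=\Phi\Lambda$ with $\Phi\in\sB(\C^n,\bE)$ and $\Lambda\in\sB(\bF,\C^n)$, the condition is that the matrix $N(z)=I+\Lambda R_B(z)\Phi$ be invertible, and then
\begin{equation}\label{id3}
R_{B'}=R_B-R_B\Phi N^{-1}\Lambda R_B,\qquad N^{-1}=I-\Lambda R_{B'}\Phi.
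\end{equation}

\begin{definition}[Tame and wild points]
An operator $B\in\sB(\bF,\bE)$ is a \emph{regularizer} if, for some $\delta>0$, the set $\Omega_\delta$ does not meet $\sigma(A+B)$ and $R_B$ is bounded on it.
\begin{itemize}
\item The point $z_0$ is \emph{tame} if there is a regularizer of finite rank, and \emph{wild} otherwise.
\item Following \cite{BC}, $z_0$ is \emph{of finite rank} if, for some $B$ of finite rank, $R_B(z)$ exists for $z\in\Omega$ near $z_0$ and converges in the weak operator topology as $z\to z_0$. The least rank of such a $B$ is the \emph{rank} of $z_0$. The LAP means that the rank is zero.
\end{itemize}
\end{definition}

By \eqref{id1}, regularizers form an open set. By the uniform boundedness principle, points of finite rank are tame.

\begin{definition}[Virtual states]
Let $z_j\to z_0$ and $\phi^i_j\to0$ in $\bE$ for $1\le i\le k$, and assume that the sequence $(R(z_j)\phi_j^1,\dots,R(z_j)\phi_j^k)$ is bounded in $\bF^k$. If it has a weak$^*$ cluster point in $(\bF^{**})^k$ with linearly independent components, we call these components \emph{$k$ independent virtual states}.
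\end{definition}

If $\bF$ is reflexive, virtual states belong to $\bF$. If in addition $A$ has a closure $\hat A$ in $\bF$, they satisfy $(\hat A-z_0)\Psi=0$, since the graph of $\hat A$ is weakly closed.

Let $\sP$ be any Banach space continuously embedded in $\sB(\bF,\bE)$ which contains the finite rank operators as a dense subspace and satisfies $\norm{\phi\otimes\eta}_\sP\le\norm{\phi}\norm{\eta}$. For Hilbert spaces one may take the compact operators or the trace class.

\begin{theorem}[Characterizations of virtual levels]\label{t-main}
Let $A$, $\bE$, $\bF$, $\Omega$, $z_0$ be as above.
\begin{enumerate}
\item For each $k\in\N$ the following statements are equivalent:
\begin{itemize}
\item[$(P1)_k$] There are $z_j\to z_0$, $\varepsilon_j\to0$, and $k$-dimensional spaces $M_j\subset R(z_j)\bE$ such that $\norm{(A-z_j)u}_\bE\le\varepsilon_j\norm{u}_\bF$ for all $u\in M_j$;
\item[$(P2)_k$] $\limsup_{z\to z_0}a_k(R(z))=\infty$;
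\item[$(P3)_k$] There are $z_j\to z_0$ and $B_j\to0$ in $\sB(\bF,\bE)$ with $\dim\ker(A+B_j-z_j)\ge k$.
\end{itemize}
Let $m\in\{0,1,\dots,\infty\}$ be the number of $k$ for which they hold. Thus $m=0$ means that $R(z)$ is bounded near $z_0$.
\item If $m\ge1$, there are a fixed $B$ of rank one, $\zeta_j\to0$, and $z_j\to z_0$ with $z_j\in\sd(A+\zeta_jB)$.
\item Let $\Omega$ be open and connected. Then $z_0$ is wild if and only if, for a residual set of $B\in\sP$, it is an accumulation point of $\sd(A+B)\cap\Omega$.
\item If $z_0$ is tame, then $m$ is finite and equals the maximal number of independent virtual states.
\item If $z_0$ is of finite rank, then its rank equals $m$, and the virtual states together with $0$ form an $m$-dimensional subspace of $\bF$.
\end{enumerate}
\end{theorem}

The paper \cite{BC} also allows weak$^*$ limits. Points that are of finite rank in that sense are tame as well, so Parts (1)--(4) apply to them.

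\subsection{Bifurcation and accumulation of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{t-main}, Parts (1) and (2)]
Statement $(P1)_k$ says that the Bernstein number $b_k(R(z))$ is unbounded as $z\to z_0$. By Lemma~\ref{l-s}, this is equivalent to $(P2)_k$.

If $(A+B_j-z_j)u=0$, then $(A-z_j)u=-B_ju$ lies in $\bE$ and has norm at most $\norm{B_j}\norm{u}_\bF$. So $(P3)_k$ implies $(P1)_k$. Conversely, by Auerbach's lemma and the Hahn--Banach theorem, $M_j$ has a basis of unit vectors $u^i$ with biorthogonal functionals $\eta^i\in\bF^*$ of norm one. Set
\begin{equation}\label{auer}
B_j=-\sum_{i=1}^k\big((A-z_j)u^i\big)\otimes\eta^i.
\end{equation}
Then $\norm{B_j}\le k\varepsilon_j$, and $A+B_j-z_j$ vanishes on $M_j$.

For Part (2), choose $z_j\to z_0$ with $\norm{R(z_j)}\to\infty$. For $(\phi,\eta)\in\bE\times\bF^*$ let $f(z)=\eta(R(z)\phi)$. For each $n$, the set of pairs with $\sup_j|f(z_j)|\le n$ is closed. It has empty interior, since bilinear forms that are uniformly bounded on an open set have bounded norms. For each $j$, the set of pairs with
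\[
f'(z_j)=\eta((A-z_j)^{-2}\phi)=0
\]
is the zero set of a nonzero continuous bilinear form, so it too is closed and nowhere dense. By Baire's theorem there is a pair for which, along a subsequence, $f(z_j)\to\infty$ and $f'(z_j)\ne0$. Put $B=\phi\otimes\eta$ and $\zeta_j=-1/f(z_j)$. Then $1+\zeta_jf$ has a simple zero at $z_j$. Hence $z_j$ is an isolated point of $\sigma(A+\zeta_jB)$ at which the operator is Fredholm.
\end{proof}

The next lemma will also be applied to potentials.

\begin{lemma}\label{l-baire}
Let $\Omega$ be open and connected. Let $\mathscr Q$ be a Banach space whose elements act as bounded $A$-compact operators in $\bX$, with $\norm{B}_{\sB(\bX)}\le c\norm{B}_{\mathscr Q}$. Assume that for each $B$ from a dense subset of $\mathscr Q$ and each $\varepsilon>0$ there is $D\in\mathscr Q$ with $\norm{D}_{\mathscr Q}<\varepsilon$ and $\sigma(A+B+D)\cap\Omega_\varepsilon\ne\emptyset$. Then, for a residual set of $B\in\mathscr Q$, the point $z_0$ is an accumulation point of $\sd(A+B)\cap\Omega$.
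\end{lemma}

\begin{proof}
Fix $z_*\in\Omega$. The set $O=\{B:\ z_*\notin\sigma(A+B)\}$ is open. It is dense, because $I+tB(A-z_*)^{-1}$ is invertible for all $t$ outside a discrete set. For $B\in O$, the analytic Fredholm theorem gives $\sigma(A+B)\cap\Omega\subset\sd(A+B)$. Discrete eigenvalues persist under small perturbations, so
\[
O_n=\{B\in O:\ \sigma(A+B)\cap\Omega_{1/n}\ne\emptyset\}
\]
is open. It is dense by the assumption. Since $z_0\notin\Omega$, every $B\in\bigcap_nO_n$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}, Part (3)]
If $z_0$ is tame, the regularizers form a nonempty open subset of $\sP$, and none of them produces accumulation. Let $z_0$ be wild, let $B$ be of finite rank, and let $\varepsilon>0$. If $\sigma(A+B)$ meets $\Omega_\varepsilon$, take $D=0$. Otherwise $R_B$ is unbounded on $\Omega_\varepsilon$. Formula \eqref{auer}, with $k=1$ and $A+B$ in place of $A$, then gives $D$ of rank one and of norm less than $\varepsilon$ which creates an eigenvalue in $\Omega_\varepsilon$. Now apply Lemma~\ref{l-baire}.
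\end{proof}

\subsection{Exact virtual states}

Let $B=\Phi\Lambda$ be a regularizer of rank $n$. By \eqref{id1}, $R=R_B+R_BBR=R_B+RBR_B$. Hence, for $z\in\Omega$ near $z_0$,
\begin{align}
\norm{R(z)\phi}_\bF&\le C\big(\norm{\phi}_\bE+|\Lambda R(z)\phi|\big),&&\phi\in\bE,\label{est1}\\
\norm{R(z)^*\eta}_{\bE^*}&\le C\big(\norm{\eta}_{\bF^*}+|\Phi^*R(z)^*\eta|\big),&&\eta\in\bF^*.\label{est2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{t-main}, Part (4)]
Assume $(P1)_k$. For large $j$, \eqref{est1} gives $\norm{u}_\bF\le2C|\Lambda u|$ on $M_j$. In particular $k\le n$, so
\begin{equation}\label{m-le}
m\le\rank B\quad\text{for every regularizer $B$ of finite rank.}
\end{equation}
Choose bases $u^1_j,\dots,u^k_j$ of $M_j$ such that the vectors $\Lambda u^i_j$ are orthonormal in $\C^n$. These bases are bounded in $\bF$, and $(A-z_j)u^i_j\to0$ in $\bE$. They have a weak$^*$ cluster point $(\Psi^1,\dots,\Psi^k)$. The vectors $\Lambda^{**}\Psi^i$ are orthonormal, so the $\Psi^i$ are independent.

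Conversely, let $\Psi^i$ be $k$ independent virtual states arising from $u^i_j=R(z_j)\phi^i_j$. Choose $\eta_l\in\bF^*$ with $\Psi^i(\eta_l)=\delta_{il}$. Along a subsequence, $\eta_l(u^i_j)\to\delta_{il}$. Therefore $\norm{\sum c_iu^i_j}_\bF\ge c_0|c|$ with a fixed $c_0>0$, while $\norm{\sum c_i\phi^i_j}_\bE=o(1)|c|$. This is $(P1)_k$.
\end{proof}

\begin{lemma}\label{l-transfer}
Let $B$ and $B'$ be of finite rank, and let $R_B(z)\to T$ weakly as $z\to z_0$. Assume either that $I+(B'-B)T$ is injective, or that $R_{B'}(z_j)$ exists and is bounded along some sequence $z_j\to z_0$. Then $R_{B'}(z)$ exists for $z\in\Omega$ near $z_0$ and converges weakly.
\end{lemma}

\begin{proof}
Write $B'-B=\Phi\Lambda$. The matrices $N(z)$ in \eqref{id3} converge to $I+\Lambda T\Phi$. This limit is invertible: in the first case it is injective, and in the second the inverses $N(z_j)^{-1}$ are bounded. The claim follows from \eqref{id3}.
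\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}, Part (5)]
Let $B$ be of finite rank with $R_B(z)\to T$ weakly, and let $\mathfrak N=\ker(I-BT)$. Clearly $T$ is injective on $\mathfrak N$. If $g\in\mathfrak N$, then $u_z=R_B(z)g$ tends weakly to $Tg$, and
\[
(A-z)u_z=g-BR_B(z)g\to0\quad\text{in }\bE.
\]
So $T$ maps a basis of $\mathfrak N$ to independent virtual states. Conversely, let a subnet of $u_j=R(z_j)\phi_j$ converge to a virtual state $\Psi$. Along it, $Bu_j$ converges in norm to some $g$, and $u_j=R_B(z_j)(\phi_j+Bu_j)\to Tg$ weakly. Thus $\Psi=Tg$ and $g=BTg$. The virtual states therefore fill $T\mathfrak N\setminus\{0\}$, and $\dim\mathfrak N=m$ by Part (4).

By \eqref{m-le}, the rank of $z_0$ is at least $m$. The operator $I-BT$ is Fredholm of index zero, so its range has a complement $Z$ of dimension $m$. Choose $B'\in\sB(\bF,\bE)$ with range $Z$ which is injective on $T\mathfrak N$. If $(I-BT)g+B'Tg=0$, then both summands vanish, whence $g=0$. By Lemma~\ref{l-transfer}, $R_{B'}$ converges weakly. So the rank of $z_0$ is $m$.
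\end{proof}

\subsection{Characterization of points of finite rank}

Call a pair $\Phi\in\sB(\C^n,\bE)$, $\Lambda\in\sB(\bF,\C^n)$ \emph{admissible} if \eqref{est1} and \eqref{est2} hold near $z_0$. Let $\Gamma(z)$ be the graph of the matrix $M(z)=\Lambda R(z)\Phi$, considered as a point of the compact Grassmannian of $n$-planes in $\C^{2n}$. The following criterion involves only the resolvent of $A$ itself.

\begin{theorem}[Criterion for finite rank]\label{t-crit}
Let $\bF$ be reflexive. Then $z_0$ is of finite rank if and only if there is an admissible pair and, for every admissible pair, $\Gamma(z)$ has a limit as $z\to z_0$.
\end{theorem}

\begin{proof}
For an $n\times n$ matrix $b$, put $B=\Phi b\Lambda$ and $S_b(c,v)=(c+bv,v)$. The plane $S_b\Gamma(z)$ is a graph if and only if $I+bM(z)$ is invertible, that is, if and only if $z\notin\sigma(A+B)$. It is then the graph of
\[
M(I+bM)^{-1}=\Lambda R_B\Phi.
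\]

We claim that if the pair is admissible and $\Gamma(z)\to\Gamma_0$ along a subset of $\Omega$, then $R_B$ is bounded near $z_0$ on this subset for a suitable $b$. The planes $\{(-bv,v):v\in\C^n\}$ are dense in the Grassmannian, so one of them is transversal to $\Gamma_0$. For this $b$, the plane $S_b\Gamma_0$ is a graph, hence $\Lambda R_B\Phi$ is bounded. Since
\[
R_B\phi=R(\phi-\Phi b\Lambda R_B\phi),\qquad
R_B^*\eta=R^*(\eta-\Lambda^*b^*\Phi^*R_B^*\eta),
\]
the estimates \eqref{est1} and \eqref{est2} hold for $R_B$ with another constant. Taking $\eta$ in the range of $\Lambda^*$ in \eqref{est2}, we see that $\Lambda R_B$ is bounded. Then \eqref{est1} shows that $R_B$ is bounded, as claimed.

Let $z_0$ be of finite rank. It is tame, so an admissible pair exists. Given any admissible pair, take a sequence $z_j\to z_0$ along which $\Gamma$ converges. By the claim and Lemma~\ref{l-transfer}, $R_B(z)$ converges weakly as $z\to z_0$ for some $B=\Phi b\Lambda$. Hence $S_b\Gamma(z)$ converges, and so does $\Gamma(z)$.

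Conversely, under the stated condition the claim yields a regularizer $B=\Phi b\Lambda$. Given $\phi\in\bE$ and $\eta\in\bF^*$, append them to $\Phi$ and $\Lambda$. The new pair $(\Phi',\Lambda')$ is admissible, and $B=\Phi'(b\oplus0)\Lambda'$. The matrices $\Lambda'R_B(z)\Phi'$ are bounded and their graphs converge, so the matrices converge. Thus $\eta(R_B(z)\phi)$ has a limit for all $\phi$ and $\eta$. By reflexivity, $R_B(z)$ converges weakly.
\end{proof}

\subsection{Boundedness versus convergence}

In $(P2)_1$, unboundedness cannot be replaced by the absence of a limit.

\begin{example}\label{e-osc}
The function $h(z)=2\jj+z^\jj$ is bounded in $\C_+$ and $\Im h\ge1$. Hence
\[
h(z)=c+\int_\R\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\rho(x)\,dx,\qquad \frac1\pi\le\rho\le\frac3\pi.
\]
Let $A$ be multiplication by $x$ in $L^2(\R,\rho\,dx)$, and let $\bE=H^1(\R)$, $\bF=\bE^*$, $\Omega=\{\Im z>|\Re z|\}$, $z_0=0$. For $f,g\in\bE$, the function $fg-f(0)g(0)/(1+x^2)$ is integrable and is $O(|x|^{1/2})$. Also $|x-z|\ge|x|/\sqrt2$ for $z\in\Omega$. It follows that $\int fg\rho\,(x-z)^{-1}dx$ is the sum of $f(0)g(0)h(z)$ and a term that converges as $z\to0$. Thus $R(z)$ is bounded near $0$ and has no weak limit. By Theorem~\ref{t-main}, no eigenvalue bifurcates from $0$ into $\Omega$.
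\end{example}

Such points are rare. A \emph{Stolz angle} at $\lambda\in\R$ is an open triangle with vertex $\lambda$ whose closure lies in $\C_+\cup\{\lambda\}$.

\begin{theorem}[LAP at almost every tame point]\label{t-ae}
Let $\sigma(A)\cap\C_+=\emptyset$, let $\bE$ and $\bF$ be separable, and let $\bF$ be reflexive. For almost every $z_0\in\R$ and every Stolz angle $\Omega$ at $z_0$, either the LAP holds or $z_0$ is wild. For such $z_0$, the absence of a weak limit of $R(z)$ is equivalent to $(P3)_1$.
\end{theorem}

\begin{proof}
Let $f\not\equiv0$ be meromorphic in $\C_+$. By Plessner's theorem, at almost every real point either $f$ has a finite nontangential limit or it maps every Stolz angle onto a dense set. By the Luzin--Privalov theorem, the limit is nonzero almost everywhere \cite[Chapter 8]{CL}.

Let $B_k=\Phi_k\Lambda_k$ be a sequence dense among the finite rank operators, and let $\phi_k$ and $\eta_l$ be dense in $\bE$ and $\bF^*$. Discard the exceptional null sets of the functions $\eta_l(R(z)\phi_k)$ and $1/\det(I+\Lambda_kR(z)\Phi_k)$, omitting those that are identically zero or undefined.

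Let $z_0$ be one of the remaining points, and assume that it is tame relative to a Stolz angle $\Omega$. Some $B=B_k$ is a regularizer. By \eqref{id3}, the matrix
\[
N=I-\Lambda_kR_B\Phi_k=(I+\Lambda_kR\Phi_k)^{-1}
\]
is bounded in $\Omega$ near $z_0$. So $\det N$ has a nonzero limit, and $N^{-1}$ is bounded. Then $R=R_B+R_B\Phi_kN^{-1}\Lambda_kR_B$ is bounded. Consequently all the functions $\eta_l(R(z)\phi_{k'})$ have limits, and $R(z)$ converges weakly. The last assertion follows because $m\ge1$ at wild points.
\end{proof}

\section{Schr\"odinger operators with local perturbations}

In this section $H=-\Delta+V$ has domain $H^2(\R^d)$, where $d\ge1$ and $V\in L^\infty(\R^d,\C)$. No decay of $V$ is assumed. The set $\Omega$ and the point $z_0$ are as before, with $A=H$, and $0\le w\in L^\infty(\R^d)$. Operator norms are taken in $L^2$.

\subsection{Converse of the Birman--Schwinger principle}

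\begin{theorem}[The smallest potential producing an eigenvalue]\label{t-bs}
For every $z\notin\sigma(H)$,
\[
\inf\big\{t>0:\ z\in\spp(H+W)\text{ for some }W\in\Lc,\ |W|\le tw^2\big\}
=\norm{w(H-z)^{-1}w}^{-1}.
\]
\end{theorem}

\begin{proof}
Let $T=w(H-z)^{-1}w$. For $U\in L^\infty$, the substitutions $f=-Uwu$ and $u=(H-z)^{-1}wf$ show that
\begin{equation}\label{bs}
z\in\spp(H+Uw^2)\iff-1\in\spp(UT).
\end{equation}
Hence the infimum is at least $\norm{T}^{-1}$. This settles the case $T=0$, in which both sides are infinite.

Let $T\ne0$, and let $\chi_n$ be the indicator function of $\{|x|<n\}$. The operator $T_n=\chi_nT\chi_n$ is compact by Rellich's theorem, and $s_n=\norm{T_n}\to\norm{T}$. Green's formula gives $\int gT_nf=\int fT_ng$, without complex conjugation. By Lemma~\ref{l-takagi}, for large $n$ there is $f\ne0$ with $T_nf=s_n\bar f$; in particular, $f=\chi_nf$. Put
\[
U=-\frac{f}{s_n\bar f}\quad\text{where }f\ne0,\qquad U=0\quad\text{elsewhere.}
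\]
Then $UTf=UT_nf=-f$. By \eqref{bs}, $z$ is an eigenvalue of $H+Uw^2$, and $|U|\le\chi_n/s_n$.
\end{proof}

The proof also shows that
\begin{equation}\label{mu}
\sup\{\spr(UT):\ U\in\Lc,\ \norm{U}_\infty\le1\}=\norm{T}.
\end{equation}

\begin{theorem}[Bifurcations under local perturbations]\label{t-local}
\leavevmode
\begin{enumerate}
\item The following statements are equivalent:
\begin{enumerate}
\item $\limsup_{z\to z_0}\norm{w(H-z)^{-1}w}=\infty$;
\item There are $z_j\to z_0$ and $W_j\in\Lc$ with $|W_j|\le\varepsilon_jw^2$, $\varepsilon_j\to0$, such that $z_j\in\spp(H+W_j)$;
\item There are a fixed $W$ with $|W|\le w^2$, $\zeta_j\to0$, and $z_j\to z_0$ such that $z_j\in\spp(H+\zeta_jW)$.
\end{enumerate}
\item Let $\Omega$ be open and connected. Either $w(H+Uw^2-z)^{-1}w$ exists and is bounded on some $\Omega_\delta$ for some $U\in\Lc$, or $z_0$ is an accumulation point of $\sd(H+Uw^2)\cap\Omega$ for a residual set of $U\in L_0^\infty$.
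\end{enumerate}
\end{theorem}

\begin{proof}
Statements (a) and (b) are equivalent by Theorem~\ref{t-bs}, and (c) implies (a) by \eqref{bs}. Assume (a), and choose $z_j\to z_0$ so that $T_j=w(H-z_j)^{-1}w$ satisfies $\norm{T_j}\to\infty$. For $U\in L^\infty_0$ the operators $UT_j$ are compact.

Suppose that $\sup_j\spr(UT_j)<\infty$ for every $U\in L^\infty_0$. The spectral radius is continuous on compact operators \cite{Ne}. By Baire's theorem, there are $U_0$, $\varepsilon>0$, and $n$ such that $\spr((U_0+U)T_j)\le n$ for all $j$ whenever $\norm{U}_\infty\le\varepsilon$. The spectral radius of a holomorphic operator function is subharmonic \cite{Ve}, so for such $U$
\[
\spr(UT_j)\le\max_{|t|=1}\spr\big((U+tU_0)T_j\big)=\max_{|t|=1}\spr\big((U_0+\bar tU)T_j\big)\le n.
\]
By \eqref{mu}, $\norm{T_j}\le n/\varepsilon$, a contradiction. Hence there is $U$ with $\norm{U}_\infty\le1$ such that, along a subsequence, $UT_j$ has eigenvalues $\mu_j\to\infty$. Then (c) holds with $W=Uw^2$ and $\zeta_j=-1/\mu_j$.

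If the first alternative in Part (2) fails, Theorem~\ref{t-bs}, applied to $H+Uw^2$ with $U\in\Lc$, verifies the assumption of Lemma~\ref{l-baire} for $\mathscr Q=L^\infty_0$.
\end{proof}

\begin{remark}
Complex symmetry cannot be dropped. Let $A=-\jj\partial_x$ in $L^2(\R)$ and $w=\langle x\rangle^{-1/2}$. For $z\in\C_+$, the kernel of $w(A-z)^{-1}w$ is $\jj w(x)e^{\jj z(x-y)}\one_{x>y}w(y)$. The norm is unbounded as $z\to0$, because $w\notin L^2$. Yet $A+W$ has no eigenvalues in $\C_+$ for any $W\in L^\infty_0$, since nonzero solutions have modulus $e^{-x\Im z+o(|x|)}$.
\end{remark}

\subsection{Existence of virtual states}

We now take up the question without fixing weights. Call $\Psi\ne0$ a \emph{local virtual state} if it is the limit in $L^2_{\mathrm{loc}}$ of $(H-z_j)^{-1}\phi_j$, where $z_j\to z_0$, the $\phi_j$ are supported in a fixed ball, and $\norm{\phi_j}_{L^2}\to0$. Such a function solves $(H-z_0)\Psi=0$. Its existence clearly implies that
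\begin{equation}\label{p2loc}
\limsup_{z\to z_0}\norm{\one_K(H-z)^{-1}\one_K}=\infty\quad\text{for some ball }K.
\end{equation}
By Theorem~\ref{t-local}, \eqref{p2loc} holds if and only if small potentials supported in a fixed ball produce eigenvalues tending to $z_0$ within $\Omega$.

\begin{theorem}[Virtual states of Schr\"odinger operators]\label{t-states}
\leavevmode
\begin{enumerate}
\item Condition \eqref{p2loc} implies the existence of a local virtual state if $d=1$. It does so in any dimension if $z_0$ is tame relative to $\bE=wL^2$, $\bF=w^{-1}L^2$ for some continuous $w>0$.
\item For $d\ge2$, $V=\cos|x|$, and $\Omega=\C_+$, there is $z_0\in\R$ at which \eqref{p2loc} holds, although $(H-z_j)^{-1}\phi_j$ has no nonzero weak limit in $L^2_{\mathrm{loc}}$ for any $z_j\to z_0$ and any $\phi_j\to0$ in $L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{p2loc}, there are $u_j=(H-z_j)^{-1}\phi_j$ with $\phi_j$ supported in $K$, $\phi_j\to0$ in $L^2$, and $\norm{u_j}_{L^2(K)}=1$. If $d=1$, the equation bounds $u_j$ in $H^2(K)$. This bounds the Cauchy data at a point, and by Gronwall's inequality $u_j$ is bounded in $H^2_{\mathrm{loc}}(\R)$. A subsequence converges in $L^2_{\mathrm{loc}}$ to a nonzero function.

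In the tame case, rescale so that $\norm{u_j}_\bF=1$; we still have $\phi_j\to0$ in $\bE$. By \eqref{est1}, $\liminf|\Lambda u_j|>0$, so a subsequence has a nonzero weak limit in $\bF$. Interior elliptic estimates give convergence in $L^2_{\mathrm{loc}}$.

For Part (2), decompose $H=\bigoplus_lH_l$ according to an orthonormal basis of spherical harmonics. We use the following facts from \cite{HHHK}. The essential spectrum of each $H_l$ is the spectrum of $-\partial_r^2+\cos r$ on the line. This set has gaps, and the eigenvalues of $H$ are dense in them. Take $z_0$ in a gap and outside the countable set $\spp(H)$. Then $z_0\notin\sigma(H_l)$ for every $l$. If $\phi_j\to0$ in $L^2$, each component of $(H-z_j)^{-1}\phi_j$ tends to zero in $L^2$. So every weak limit in $L^2_{\mathrm{loc}}$ vanishes.

On the other hand, let $\psi$ be a normalized eigenfunction of some $H_l$, with eigenvalue $\lambda$. By uniqueness for ordinary differential equations, $\psi$ does not vanish identically on the unit ball $K$. The spectral theorem gives
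\[
\Im\big\langle(H-\lambda-\jj\varepsilon)^{-1}\one_K\psi,\one_K\psi\big\rangle\ge\varepsilon^{-1}\norm{\one_K\psi}^4\to\infty,\qquad\varepsilon\to0+.
\]
Since $\lambda$ can be taken arbitrarily close to $z_0$, \eqref{p2loc} follows.
\end{proof}

\subsection{Generic potentials}

Let $\bY$ be a Banach space continuously embedded in $L^\infty(\R^d)$ and containing $\Lc$ as a dense subspace. Assume that $|W|\le|V|$ and $V\in\bY$ imply $W\in\bY$ and $\norm{W}_\bY\le\norm{V}_\bY$.

\begin{theorem}[Uniform estimate or generic accumulation]\label{t-gen}
For each $\lambda>0$ there is the following dichotomy. Either there are $C,\delta>0$ such that
\begin{equation}\label{unif}
\big\Vert|V|^{1/2}(-\Delta-z)^{-1}|V|^{1/2}\big\Vert\le C\norm{V}_\bY,\qquad V\in\bY,\quad z\in\C_+,\quad|z-\lambda|<\delta,
\end{equation}
or, for a residual set of $V\in\bY$, the eigenvalues of $-\Delta+V$ in $\C_+$ accumulate at $\lambda$.
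\end{theorem}

\begin{proof}
Let $A=-\Delta$, $\Omega=\C_+$, and $z_0=\lambda$. By \eqref{bs}, the estimate \eqref{unif} excludes eigenvalues in $\Omega_\delta$ for small $V$, so the alternatives are exclusive.

Suppose that the second one fails. By Lemma~\ref{l-baire}, there are $V_0\in\Lc$ and $\varepsilon>0$ such that $-\Delta+V_0+W$ has no spectrum in $\Omega_\varepsilon$ whenever $\norm{W}_\bY<\varepsilon$. Theorem~\ref{t-bs} then gives
\[
\norm{wR_{V_0}(z)w}\le\norm{w^2}_\bY/\varepsilon,\qquad z\in\Omega_\varepsilon,\quad w^2\in\bY.
\]
Let $\norm{V}_\bY\le1$, and take $w^2=|V|+\one_K$, where the ball $K$ contains the support of $V_0$. Multiply the identity
\[
R=R_{V_0}+R_{V_0}V_0R_{V_0}+R_{V_0}V_0RV_0R_{V_0}
\]
by $w$ on both sides. We have $|V_0|\le\norm{V_0}_\infty\one_K$ and $\one_K\le w$, and $\one_KR(z)\one_K$ is bounded near $\lambda$ by Agmon's LAP \cite{Ag}. So $wR(z)w$ is bounded near $\lambda$ uniformly in $V$, which yields \eqref{unif}.
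\end{proof}

\begin{corollary}\label{c-gen}
Consider the property that, for a residual set of $V\in\bY$, the eigenvalues of $-\Delta+V$ in $\C_+$ accumulate at every point of $[0,\infty)$.
\begin{enumerate}
\item Let $\rho:[0,\infty)\to(0,\infty)$ be nonincreasing and $\bY=\rho(|x|)L^\infty_0$. The property holds if and only if $\int_0^\infty\rho(r)\,dr=\infty$.
\item The property holds for $\bY=L^q\cap L^\infty_0$ if $(d+1)/2<q<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
To prove the property it suffices to disprove \eqref{unif} for each rational $\lambda>0$. Let $\mathcal Eg(x)=\int_{\mathbb S^{d-1}}e^{\jj\sqrt\lambda\,\omega\cdot x}g(\omega)\,d\omega$. Taking the imaginary part of the resolvent, letting $z\to\lambda+\jj0$, and passing to adjoints, we deduce from \eqref{unif} that
\begin{equation}\label{ext}
\int|V||\mathcal Eg|^2dx\le C'\norm{V}_\bY\norm{g}^2_{L^2(\mathbb S^{d-1})},\qquad V\in\Lc.
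\end{equation}

In Part (1), take $g=1$ and $V=\rho(|x|)\one_{|x|<n}$. At infinity,
\[
|\mathcal E1|^2=c|x|^{1-d}\big(\cos^2(\sqrt\lambda|x|-(d-1)\pi/4)+o(1)\big).
\]
Since $\rho$ is monotone, \eqref{ext} forces $\int\rho<\infty$. Conversely, let $D_0$ be the unit ball and $D_i=\{2^{i-1}\le|x|<2^i\}$. For $z\in\C_+$ near $\lambda$, the Agmon--H\"ormander estimate \cite{AH} reads
\[
\sup_i2^{-i/2}\norm{(-\Delta-z)^{-1}f}_{L^2(D_i)}\le C\sum_i2^{i/2}\norm{f}_{L^2(D_i)}.
\]
If $\int\rho<\infty$, then $\sum_i2^i\sup_{D_i}\rho<\infty$, and \eqref{unif} follows by the Cauchy--Schwarz inequality.

In Part (2) we use Knapp's example, as in \cite{BoCu}. Let $g$ be the indicator function of a cap of small radius $\delta$ (of a point, if $d=1$). Then $|\mathcal Eg|\ge c\delta^{d-1}$ on a tube of volume $c\delta^{-d-1}$. Let $V$ equal $\delta^{(d+1)/q}$ on this tube and $0$ elsewhere. Then $\norm{V}_\bY\le C$, and \eqref{ext} requires $\delta^{(d+1)/q-2}$ to be bounded. This is false as $\delta\to0$.
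\end{proof}

\section{Optimal weights in two dimensions}

Let $A=-\Delta$ in $L^2(\R^2)$, $\Omega=\C\setminus[0,\infty)$, and $z_0=0$. Let $w_1$ and $w_2$ be continuous, with $0<w_i\le C\langle x\rangle^{-1}$, and set
\[
\bE=w_2L^2,\qquad\bF=w_1^{-1}L^2,\qquad\ell(x)=\ln(e+|x|).
\]
As in \cite[Section 4]{BC}, we regularize by an operator of rank one. We take $B_0u=\varphi\int\varphi u$, where $\varphi=\pi^{-1}\one_{|x|<1}$.

\begin{theorem}[Laplace operator in $L^2(\R^2)$: sharp LAP estimates]\label{t-2d}
If
\begin{equation}\label{muck}
\sup_{t>0}\int_{|x|\ge t}w_i^2\,dx\int_{|x|\le t}\ell^2w_{3-i}^2\,dx<\infty,\qquad i=1,2,
\end{equation}
then $R_{B_0}(z)$ converges in the strong operator topology of $\sB(\bE,\bF)$ as $z\to0$, and $0$ is a point of rank one. If \eqref{muck} fails, then $0$ is wild.
\end{theorem}

For $w_2=\langle x\rangle^{-1}\ell^{-\nu}$ and $w_1=\langle x\rangle^{-1}\ell^{-\nu'}$ with $\nu,\nu'\ge0$, the substitution $s=\ell(x)$ shows that \eqref{muck} is equivalent to
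\[
\nu>1/2,\qquad\nu'>1/2,\qquad\nu+\nu'\ge2.
\]

\begin{lemma}\label{l-kernel}
For small $z\in\Omega$, the kernel $G_z$ of $R_{B_0}(z)$ satisfies
\begin{equation}\label{ker}
|G_z(x,y)|\le C\min(\ell(x),\ell(y))+Ck(x,y),\qquad
k(x,y)=\ln_+\frac{\max(\langle x\rangle,\langle y\rangle)}{2|x-y|}.
\end{equation}
As $z\to0$, it converges for $x\ne y$ to a kernel $G_0$. There are $a,c>0$ such that $G_0(x,y)\ge c\min(\ell(x),\ell(y))$ for $|x|,|y|\ge a$.
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt{-z}$ with $\Re\kappa>0$, and let $L=-\ln|\kappa|$. The free kernel is $K_0(\kappa|x-y|)/(2\pi)$, where $K_0$ is the Macdonald function. By \eqref{id3},
\begin{equation}\label{gz}
2\pi G_z(x,y)=K_0(\kappa|x-y|)-\frac{g(x)g(y)}{2\pi+\int\varphi g},\qquad g=K_0(\kappa|\cdot|)*\varphi,
\end{equation}
provided the denominator is nonzero.

The asymptotics of $K_0$ at zero and at infinity \cite[\S\S9.6, 9.7]{AS} give $K_0(\zeta)=\ln_+(1/|\zeta|)+O(1)$ uniformly for $\Re\zeta>0$. Hence
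\[
K_0(\kappa t)=L-\min(\ln t,L)+O(1),\qquad t>0.
\]
Put $\mu(x)=\min(\ln\langle x\rangle,L)$, so that $0\le\mu\le L$. The integral $\int|\ln(|x-y|/\langle x\rangle)|\varphi(y)\,dy$ is bounded in $x$, so $g=L-\mu+O(1)$. The denominator in \eqref{gz} is therefore $L+O(1)$, and for large $L$ the fraction equals $(L-\mu(x))(L-\mu(y))/L+O(1)$. Thus
\[
2\pi G_z(x,y)=\mu(y)\Big(1-\frac{\mu(x)}L\Big)+\big[\mu(x)-\min(\ln|x-y|,L)\big]+O(1).
\]
By symmetry we may assume that $|x|\ge|y|$. The first term lies between $0$ and $\ell(y)$. The bracket lies between $-\ln2$ and $\ln_+(\langle x\rangle/|x-y|)$. This proves \eqref{ker}.

Next, uniformly for bounded $t$, we have $K_0(\kappa t)=\tau-\ln t+o(1)$, where $\tau=-\ln(\kappa/2)-\gamma\to\infty$ and $\gamma$ is Euler's constant. So $g=\tau-p+o(1)$ locally uniformly, with $p=\varphi*\ln|\cdot|$. Substituting into \eqref{gz}, we obtain the limit
\[
2\pi G_0(x,y)=p(x)+p(y)-\ln|x-y|+2\pi-\int\varphi p.
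\]
It remains to note that $p(x)=\ln|x|$ for $|x|\ge1$ and that $|x||y|/|x-y|\ge\min(|x|,|y|)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-2d}]
Assume \eqref{muck}. We show that the right-hand side of \eqref{ker}, multiplied by $w_1(x)w_2(y)$, is the kernel of a bounded operator in $L^2$. Where $k\ne0$, the quantities $\langle x\rangle$ and $\langle y\rangle$ differ by a factor of at most $2$. So
\[
w_1(x)k(x,y)w_2(y)\le C\langle x\rangle^{-2}\ln_+\frac{\langle x\rangle}{|x-y|},
\]
and the integral of this in $y$ is bounded uniformly in $x$. The same holds with $x$ and $y$ interchanged, so Schur's test applies.

The other term is the sum of the operator $h\mapsto w_1(x)\int_{|y|\le|x|}\ell w_2h\,dy$ and the transpose of the same operator with $w_1$ and $w_2$ interchanged. The Cauchy--Schwarz inequality on circles reduces the first of these to the Hardy operator $h\mapsto\alpha(r)\int_0^r\beta h$ in $L^2(0,\infty)$, where
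\[
\alpha(r)^2=\int_{|x|=r}w_1^2\,ds,\qquad\beta(r)^2=\int_{|x|=r}\ell^2w_2^2\,ds.
\]
By Muckenhoupt's theorem \cite{Mu}, this operator is bounded if and only if $\sup_t\int_t^\infty\alpha^2\int_0^t\beta^2<\infty$. This is \eqref{muck} with $i=1$, and the case $i=2$ handles the second operator. Strong convergence of $R_{B_0}(z)$ now follows by dominated convergence. Since $\int\varphi g\to\infty$, the free resolvent is unbounded, and the rank is one.

Conversely, assume that there is a regularizer $B=\sum\phi_i\otimes\eta_i$. Regularizers form an open set, so we may take $\phi_i$ and $\eta_i$ with compact supports. With $D=B_0-B$, the operator $DR_{B_0}(z)D$ is bounded near $0$ by \eqref{ker}. By \eqref{id2}, $R_{B_0}(z)$ is then bounded in $\sB(\bE,\bF)$. Test $w_1R_{B_0}(z)w_2$ on
\[
f=\ell w_2\one_{a\le|y|\le t},\qquad h=w_1\one_{t\le|x|\le t'},
\]
and let $z\to0$. Lemma~\ref{l-kernel} gives $c\norm{f}^2\norm{h}^2\le C\norm{f}\norm{h}$. Letting $t'\to\infty$, we find that
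\[
\sup_{t>a}\int_{|x|\ge t}w_1^2\,dx\int_{a\le|y|\le t}\ell^2w_2^2\,dy<\infty.
\]
In particular $w_1\in L^2$, so the region $|y|<a$ and the values $t\le a$ may be added. This is \eqref{muck} with $i=1$. The case $i=2$ follows from the symmetry of $G_0$.
\end{proof}

\begin{corollary}
Assume \eqref{muck}, and let $H=-\Delta+V$ with $V/(w_1w_2)\in L^\infty_0$. Then either $H$ has a virtual state $\Psi\in\bF$ at $0$, or $w_1(H-z)^{-1}w_2$ is bounded in $L^2$ uniformly in small $z\in\Omega\setminus\sigma(H)$.
\end{corollary}

\begin{proof}
The operator $B=B_0-V$ is a regularizer for $H$. The functions $u=R_{B_0}(z)\phi$, with $\norm{\phi}_\bE\le1$ and $z$ small, are bounded in $\bF$ and in $H^2_{\mathrm{loc}}$. So the functions $Bu$ form a precompact subset of $\bE$. Choose an orthogonal projection $P$ of finite rank in $\bE$ such that $\norm{(I-P)BR_{B_0}(z)}\le1/2$ for these $z$. By \eqref{id1}, $PB$ is a regularizer for $H$. Thus $0$ is tame, and Theorem~\ref{t-main}~(4) applies.
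\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{BC}, the estimates for $\nu+\nu'>2$ are derived from weighted $L^1\to L^\infty$ bounds. Those bounds cannot hold as stated, because the kernel has a logarithmic singularity on the diagonal. The proof above does not use them, and it confirms the uniform $L^2$ estimates of \cite{BC}.
\end{remark}

\appendix
\section{Appendix: two lemmata on linear operators}

Both results are classical; see \cite{Pi} for the comparison of $s$-numbers and \cite{GPP} for the second lemma. For $T\in\sB(\bE,\bF)$, the Bernstein number $b_k(T)$ is the supremum of those $b\ge0$ for which $\norm{T\phi}\ge b\norm{\phi}$ on some $k$-dimensional subspace. It is zero if $\dim\bE<k$.

\begin{lemma}\label{l-s}
One has $b_k(T)\le a_k(T)\le k3^kb_k(T)$.
\end{lemma}

\begin{proof}
The kernel of an operator of rank less than $k$ meets every $k$-dimensional subspace nontrivially. This gives the first inequality.

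For the second we may assume that $\rank T\ge k$. Let $Z_0=\{0\}$, and define inductively
\[
\delta_i=\sup_{\norm{\phi}\le1}\dist(T\phi,Z_{i-1}),\qquad Z_i=Z_{i-1}+\C T\phi_i,
\]
where $\norm{\phi_i}\le1$ and $\dist(T\phi_i,Z_{i-1})\ge\delta_i/2$. Then $\delta_1\ge\dots\ge\delta_k>0$. For $u=\sum_{i\le k}c_iT\phi_i$, taking distances to $Z_{i-1}$ gives
\[
|c_i|\delta_i/2\le\norm{u}+\delta_i\sum_{l>i}|c_l|.
\]
By downward induction on $i$, we get $\sum|c_i|\le3^k\norm{u}/\delta_k$. Hence $b_k(T)\ge3^{-k}\delta_k$. By Auerbach's lemma there is a projection $P$ onto $Z_{k-1}$ with $\norm{P}\le k-1$, and so $a_k(T)\le\norm{(I-P)T}\le k\delta_k$.
\end{proof}

\begin{lemma}[Takagi]\label{l-takagi}
Let $T\ne0$ be a compact operator in $L^2(\R^d)$ such that $\int gTf=\int fTg$ for all $f$ and $g$. Then $Tf=\norm{T}\bar f$ for some $f\ne0$.
\end{lemma}

\begin{proof}
The antilinear operator $Sf=\overline{Tf}$ satisfies $S^2=T^*T$. Let $s=\norm{T}$, and choose $g\ne0$ with $T^*Tg=s^2g$. Then $f=sg+Sg$ satisfies $Sf=sf$. If this $f$ vanishes, then $Sg=-sg$, and we take $f=\jj g$ instead.
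\end{proof}

\end{document}
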